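\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\title{Short Proofs of Korsky's Bounds for Three-Point Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $P$ be a three-point integer pattern that is not an arithmetic
progression. Korsky showed that a set of $n$ integers contains at most
$\frac{99}{400}n^2+O(n)$ copies of $P$ with positive dilation and at most
$\frac{13}{28}n^2+O_P(n)$ copies in all, and that the second coefficient can
be lowered to $\frac{47}{122}$ for $P=\{0,1,3\}$. We give short,
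self-contained proofs of all three results. The first two follow from one
counting lemma, which also removes their error terms and improves
$\frac{13}{28}$ to $\frac9{20}$. The third follows from an induction with
two cases.
\end{abstract}

\section{Introduction}
Let $P=\{0,a,b\}$, with $a$ and $b$ coprime and $0<a<b$. A \emph{copy} of
$P$ in a finite set $A\subset\Z$ is a triple
\[
 (x,y,z)=(x,\,x+ad,\,x+bd)\in A^3,\qquad d\in\Z\setminus\{0\}.
\]
The copy is \emph{positive} or \emph{negative} according to the sign of its
dilation $d$. We write $M_P(A)$ for the number of copies and $M_P^+(A)$ for
the number of positive ones. Replacing $A$ by $-A$ and $P$ by $\{0,b-a,b\}$
changes neither number. Throughout, $(t)_+=\max\{t,0\}$.

\subsection*{The order bound and earlier results}
Any two coordinates of a copy determine the third, and $y$ lies between $x$
and $z$. So the $i$th of the $n$ elements of $A$ is the middle point of at
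most $\min\{i-1,n-i\}$ copies of each sign, and
\[
 M_P^+(A)\le\tfrac14n^2,\qquad M_P(A)\le\tfrac12n^2.
\]
\'Abrego, Fern\'andez-Merchant, Katz and Kolesnikov \cite{AFMKK} developed
this order method in a geometric setting. Both coefficients are attained by
$\{0,1,2\}$ in an interval. In the other direction, a theorem of Aaronson
\cite{Aaronson} gives, for every $P$, large sets with at least
$(\frac1{12}+o(1))n^2$ copies.

Korsky \cite[Theorems~1.2 and~1.3]{Korsky} proved that for
$P\ne\{0,1,2\}$ and $n\ge1$,
\begin{equation}\label{eq:K12}
 M_P^+(A)\le\frac{99}{400}n^2+(n-1),\qquad
 M_P(A)\le\frac{13}{28}(n^2-n)+\frac{q^2(q-1)}4(n-1),
\end{equation}
where $q\ge3$ is a prime power depending on $P$. We prove the following
slightly stronger statements.

\begin{theorem}[Positive copies]\label{thm:positive}
If $P\ne\{0,1,2\}$, then every set $A$ of $n$ integers satisfies
\[
 M_P^+(A)\le\frac{99}{400}n^2.
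\]
\end{theorem}

\begin{theorem}[Copies of either sign]\label{thm:both}
If $P\ne\{0,1,2\}$, then every set $A$ of $n$ integers satisfies
\[
 M_P(A)\le\frac9{20}n^2.
\]
\end{theorem}

\subsection*{The case of $\{0,1,3\}$}
Write $M(A)=M_{\{0,1,3\}}(A)$. This is the number of nonconstant solutions
of $2x+z=3y$ in $A$. The problem of maximizing it is due to Ganguly and is
Problem~24 in Green's list \cite{Green}. The expected coefficient, which
remains unproved, is the value $1/3$ given by an interval. Korsky
\cite[Theorem~1.4]{Korsky} obtained
\begin{equation}\label{eq:K3}
 M(A)\le\frac{47}{122}(n^2-n)+\frac92(n-1).
\end{equation}

\begin{theorem}[Copies of $\{0,1,3\}$]\label{thm:013}
Every set $A$ of $n\ge1$ integers satisfies
\[
 M(A)\le\frac{47}{122}n^2+3(n-1).
\]
\end{theorem}

There are no copies when $n=1$, and $n\le2(n-1)$ when $n\ge2$. Hence the
three theorems imply \eqref{eq:K12} and \eqref{eq:K3} for every $n\ge1$.

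\subsection*{Outline of the proofs}
For Theorems~\ref{thm:positive} and~\ref{thm:both} we count, for each $t$,
the elements that are the middle point of at least $t$ copies of a given
sign. This improves both order bounds at once when $A$ is spread over
several residue classes. Otherwise we split off the largest class, as
Korsky does for positive copies, and use only trivial estimates for the
rest. One argument thus replaces the two separate ones in \cite{Korsky}. It
needs no choice of a prime, no estimates on cycles of residues and no
three-set bound. Randjelovi\'c, Shao, Xu, Zhang and Zhou
\cite[Section~2]{RSXZZ} use a similar dichotomy for the equation $x+y=3z$.

For Theorem~\ref{thm:013} we keep Korsky's two ingredients, and prove both:
the three-set bound of Lev and Pinchasi \cite{LP}, and the loss in that
bound when a class modulo $3$ splits unevenly modulo $9$. The simplification
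is in how they are combined. We bound the copies inside a class by the
smaller of the inductive and the trivial estimate, a device from
\cite[Section~3]{LP}. Then either the induction hypothesis can be applied to
the largest class and to its whole complement, or the problem reduces to
one quadratic form. This replaces the tree of classes, the correction term
and the piecewise optimization in \cite[Section~5]{Korsky}. The constant
$47/122$ also arises in \cite{RSXZZ}, from an optimization for $x-y=3z$.

\section{Two Counting Estimates}

\subsection{The order bound for a set spread over several classes}
Let $P\ne\{0,1,2\}$. After a reflection we may assume that $g=b-a\ge2$. We
do so in this subsection and in Sections~\ref{sec:positive}
and~\ref{sec:both}, where a \emph{class} of a set is its intersection with a
residue class modulo $g$. Since $z-y=gd$, the points $y$ and $z$ of a copy
lie in the same class. Let $\nu(S)$ be the number of elements of $S$ outside
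a largest class of $S$.

The first inequality below is a form of \cite[Lemma~2.1]{Korsky}, with a
different proof.

\begin{lemma}[Spread sets]\label{lem:spread}
Let $|A|=n$, and let $s$ be a real number with $0\le s\le\nu(A)$. Then
\begin{alignat}{2}
 M_P^+(A)&\le\tfrac14n^2-\tfrac14s^2
   &\qquad&\text{if }s\le n/2,\label{eq:spread-plus}\\
 M_P(A)&\le\tfrac12n^2-\tfrac12ns+\tfrac34s^2
   &&\text{if }s\le n/3.\label{eq:spread-both}
\end{alignat}
\end{lemma}

\begin{proof}
For an integer $1\le t\le n/2$, let $k_t^+$ be the number of elements that
are the middle point of at least $t$ positive copies, and define $k_t^-$ in
the same way for negative copies. Then $M_P^+(A)=\sum_tk_t^+$ and
$M_P(A)=\sum_t(k_t^++k_t^-)$.

Obtain $A^+$ from $A$ by deleting the $t$ smallest elements, and $A^-$ by
deleting the $t$ largest. An element counted by $k_t^+$ has at least $t$
elements below it, so it lies in $A^+$. It also has at least $t$ elements of
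its own class above it. Hence $k_t^+\le\sum_K(|K|-t)_+$, where $K$ runs over
the classes of $A^+$. This sum is $0$ if no term is positive, is
$n-2t-\nu(A^+)$ if exactly one is, and is at most $n-3t$ otherwise. The
same reasoning applies to $k_t^-$, so
\begin{equation}\label{eq:level}
 k_t^\pm\le n-2t-\min\{t,\ n-2t,\ \nu(A^\pm)\}.
\end{equation}

If $s\le n/2$, then $\nu(A^+)$ and $n-2t$ are both at least $(s-t)_+$, and
so
\[
 k_t^+\le n-2t-\min\{t,(s-t)_+\}.
\]
The right side is a decreasing, nonnegative function of $t\in[0,n/2]$. Its
sum is therefore at most its integral, which is $n^2/4-s^2/4$.

For \eqref{eq:spread-both}, we claim that
$\nu(A^+)+\nu(A^-)\ge\min\{s,n-2t\}$. Choose a largest class in each of
$A^+$ and $A^-$. If they have the same residue, the left side counts every
element of $A=A^+\cup A^-$ with another residue, and there are at least $s$
of these. If not, it counts all $n-2t$ elements of $A^+\cap A^-$. This
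proves the claim, and adding the two inequalities \eqref{eq:level} gives
\[
 k_t^++k_t^-\le2(n-2t)-\min\{t,\ n-2t,\ s\}.
\]
Again we may replace the sum by the integral over $[0,n/2]$. For $s\le n/3$
the graph of the minimum is a trapezoid of area $ns/2-3s^2/4$.
\end{proof}

\subsection{Solutions in three prescribed sets}
The next estimate is needed only for Theorem~\ref{thm:013}. It restates the
bound of Lev and Pinchasi \cite[Lemma~2]{LP}, and the proof is a version of
theirs.

\begin{lemma}[Three-set bound]\label{lem:three}
Let $X,Y,Z\subset\Z$ have sizes $p,m,p'$ respectively. The number $N$ of
solutions of $2x+z=3y$ in $X\times Y\times Z$ satisfies
\[
 4N\le2m(p+p')-m^2-(p-p')^2+(|p-p'|-m)_+^2+(m-p-p')_+^2+1.
\]
\end{lemma}

\begin{proof}
Let $0\le k\le\min\{p,p'\}$ be an integer. For each $y$, discard the $k$
solutions with the smallest $x$, or all of them if there are fewer. In a
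remaining solution, $x$ is not among the $k$ smallest elements of $X$, and
$z$ is not among the $k$ largest elements of $Z$. Thus
\[
 4N\le4km+4(p-k)(p'-k)=2m(p+p')-m^2-(p-p')^2+(p+p'-m-2k)^2.
\]
Take $k=0$ if $m\ge p+p'$, take $k=\min\{p,p'\}$ if $m\le|p-p'|$, and take
$k=\lfloor(p+p'-m)/2\rfloor$ otherwise.
\end{proof}

\section{Positive Copies}\label{sec:positive}
If $A$ lies in a single class, say $A=r+gB$, then $g\mid ad$ for every copy,
and so $g\mid d$. Thus $A$ and $B$ have the same number of copies of each
sign. When $|A|\ge2$, passing to $B$ reduces the diameter, so we may always
assume that $A$ has at least two nonempty classes.

\begin{proposition}[Removing the largest class]\label{prop:split}
Let $r+gB$ be a largest class of $A$, and put $u=|B|$, $v=\nu(A)$ and
$s=\min\{\nu(B),u/2\}$. Then
\[
 M_P^+(A)\le M_P^+(B)+2sv+\tfrac12v^2,\qquad
 M_P(A)\le M_P(B)+2sv+v^2.
\]
\end{proposition}

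\begin{proof}
Copies inside $r+gB$ correspond to copies in $B$ of the same sign. At most
$v^2$ copies have both $y$ and $z$ outside $r+gB$, and at most $v^2/2$ of
these are positive. In every other copy, $y,z\in r+gB$ and $x\notin r+gB$.
Then $g\nmid d$, so the elements $(y-r)/g$ and $(z-r)/g$ of $B$, which differ
by $d$, do not both lie in a given largest class of $B$. For each of the $v$
choices of $x$, either element determines the copy. This leaves at most
$\min\{2\nu(B),u\}=2s$ copies for each $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We use induction on $n$, the case $n\le1$ being trivial. If
$\nu(A)\ge n/10$, apply \eqref{eq:spread-plus} with $s=n/10$. Otherwise take
$B,u,v,s$ from Proposition~\ref{prop:split}, so that $0<v<n/10$ and $v<u/9$.

If $s\le u/5$, then
$2sv+\frac12v^2\le(\frac25+\frac1{18})uv\le\frac{99}{200}uv$, and the
induction hypothesis for $B$ finishes the proof. If $s>u/5$, then $s>n/10$,
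and \eqref{eq:spread-plus} applied to $B$ gives
\[
 M_P^+(A)\le\tfrac14(n-v)^2-\tfrac14s^2+2sv+\tfrac12v^2.
\]
For fixed $n$ and $s$, the right side is convex in $v$. At $v=0$ it is less
than $\frac{99}{400}n^2$, and at $v=n/10$ it equals
$\frac{99}{400}n^2-(\frac s2-\frac n5)^2$.
\end{proof}

\section{Copies of Either Sign}\label{sec:both}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
We follow the same induction. If $\nu(A)\ge n/7$, then
\eqref{eq:spread-both} with $s=n/7$ gives
$M_P(A)\le\frac{87}{196}n^2<\frac9{20}n^2$. Otherwise take $B,u,v,s$ from
Proposition~\ref{prop:split}, so that $0<v<n/7$ and $v<u/6$.

If $\nu(B)\le u/3$, then $2sv+v^2\le(\frac23+\frac16)uv\le\frac9{10}uv$, and
the induction hypothesis for $B$ finishes the proof. If $\nu(B)>u/3$, then
\eqref{eq:spread-both} gives $M_P(B)\le\frac5{12}u^2$. Since $2s\le u$,
\[
 M_P(A)\le\tfrac5{12}(n-v)^2+nv.
\]
The right side increases with $v\ge0$, and at $v=n/7$ it equals
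$\frac{22}{49}n^2<\frac9{20}n^2$.
\end{proof}

\section{The Bound for \texorpdfstring{$\{0,1,3\}$}{\{0,1,3\}}}
From now on, classes are taken modulo $3$. A copy is a triple
$(x,x+d,x+3d)$, so $x$ and $z$ lie in the same class. For different classes
$U,V$ of $A$, let $N(U,V)$ be the number of copies with $x,z\in U$ and
$y\in V$.

\subsection{Copies between two classes}
A class $U$ of size $u\ge1$ splits modulo $9$ into three parts. Write their
sizes as $(\frac13+e_i)u$ for $i=0,1,2$, and put $\sigma(U)=\sum_ie_i^2$.
Note that $\sum_ie_i=0$. Since $z-x=3(y-x)$, the residue of $y-x$ modulo $3$
determines that of $z-x$ modulo $9$. In a copy inside $U$, therefore, $x$
and $z$ lie in the same part. In a copy counted by $N(U,V)$ they lie in
different parts, and each of the three pairs of parts can occur in only one
order. Counting pairs $(x,z)$ gives
\begin{equation}\label{eq:trivial}
 M(U)\le\Bigl(\frac13+\sigma(U)\Bigr)u^2,\qquad
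 N(U,V)\le\Bigl(\frac13-\frac{\sigma(U)}2\Bigr)u^2.
\end{equation}
Define
\[
 F(u,v)=uv-\tfrac34v^2+\tfrac1{12}(3v-2u)_+^2,\qquad
 \ell(u,v)=\tfrac94v(2u-3v)_+.
\]
For $v\ge2u/3$ we have $F(u,v)=u^2/3$ and $\ell(u,v)=0$. The next lemma is a
simpler variant of \cite[Lemma~5.1]{Korsky}.

\begin{lemma}[Uneven classes lose copies]\label{lem:loss}
Let $U,V$ be different classes, of sizes $u\ge1$ and $v\ge0$, and let
$0\le\eps\le\min\{\sigma(U),1/18\}$. Then
\begin{align}
 N(U,V)&\le F(u,v)-\eps\,\ell(u,v)+\tfrac34,\label{eq:loss1}\\
 N(U,V)&\le F(u,v)-\tfrac12\eps u^2+\tfrac34
 \qquad\text{if }v\ge u/6.\label{eq:loss2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} we may assume that $t=v/u<2/3$. Put
$\delta_{ij}=|e_i-e_j|$. Summing Lemma~\ref{lem:three} over the three pairs
of parts gives $N(U,V)\le F(u,v)-\frac14L(\mathbf e)u^2+\frac34$, where
\[
 L(\mathbf e)=\sum_{i<j}\bigl(\delta_{ij}^2-(\delta_{ij}-t)_+^2\bigr)
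 -\sum_i\bigl(e_i+t-\tfrac23\bigr)_+^2.
\]

Shrinking $\mathbf e$ toward $0$ does not increase $L$. Indeed, half the
derivative of $L(\theta\mathbf e)$ at $\theta=1$ is
\[
 \sum_{i<j}\delta_{ij}\min\{\delta_{ij},t\}
 -\sum_ie_i\bigl(e_i+t-\tfrac23\bigr)_+.
\]
Let $e_0$ be the smallest coordinate, so that $e_0\le0$. A nonzero term of
the second sum has $0<e_i\le2/3$, and hence is at most
$e_i\min\{e_i,t\}\le\delta_{0i}\min\{\delta_{0i},t\}$. So the derivative is
nonnegative, and the same holds at each point between $0$ and $\mathbf e$.

To bound $L$ from below, we may thus assume that $\sum_ie_i^2=\eps$. Then
$\sum_{i<j}\delta_{ij}^2=3\eps$, and all $e_i$ and $\delta_{ij}$ are at most
$\sqrt{2\eps}\le1/3$. For $\xi\le1/3$ and $\tau\ge0$ we have
$(\xi-\tau)_+\le|\xi|(1-3\tau)_+$. Using this with $\tau=t$ and with
$\tau=2/3-t$, we obtain
\[
 L\ge\eps\bigl(3-3(1-3t)_+^2-(3t-1)_+^2\bigr).
\]
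The factor after $\eps$ is at least $3-3(1-3t)^2=9t(2-3t)$, which proves
\eqref{eq:loss1}. It is at least $2$ for $1/6\le t\le2/3$, which proves
\eqref{eq:loss2}.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:013}]
Put $c=47/122$ and $\eta=c-1/3=19/366<1/18$. We use induction on $n$, the
case $n=1$ being trivial. Let $U,V,W$ be the classes of $A$, with sizes
$u\ge v\ge w$. Rescaling as in Section~\ref{sec:positive}, now by $3$, we
may assume that $v\ge1$. Let $S(U)$ count the copies with $x,z\in U$, and
define $S(V)$ and $S(W)$ likewise. Then $M(A)=S(U)+S(V)+S(W)$.

Put $\eps=\min\{\sigma(U),\eta\}$. The induction hypothesis and
\eqref{eq:trivial} together give $M(U)\le(\frac13+\eps)u^2+3(u-1)$. Adding
the bounds \eqref{eq:loss1} for $N(U,V)$ and $N(U,W)$, we find that
\begin{equation}\label{eq:SU}
 S(U)\le\tfrac13u^2+F(u,v)+F(u,w)
 +\eps\bigl(u^2-\ell(u,v)-\ell(u,w)\bigr)+3u-\tfrac32.
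\end{equation}
The two cases correspond to the sign of the coefficient of $\eps$.

\medskip\noindent
\emph{Case 1: the coefficient is nonnegative.}
We may replace $\eps$ by $\eta$ in \eqref{eq:SU}. For $0\le m\le u$,
\[
 F(u,m)-\eta\,\ell(u,m)\le2cum-\tfrac13m^2.
\]
Indeed, for $m\le2u/3$ the left side is
$\frac{187}{244}um-\frac{195}{488}m^2$, while $2c=\frac{188}{244}$. For
$m\ge2u/3$ it is $\frac13u^2$, and
$\frac13(u^2+m^2)\le\frac{13}{18}um\le2cum$. Therefore
\[
 S(U)\le cu^2+2cu(v+w)-\tfrac13(v^2+w^2)+3u-\tfrac32.
\]
The induction hypothesis for $V\cup W$ and \eqref{eq:trivial} give
\begin{align*}
 S(V)+S(W)&=M(V\cup W)+N(V,U)+N(W,U)\\
 &\le c(v+w)^2+\tfrac13(v^2+w^2)+3(v+w-1).
\end{align*}
The sum of the two bounds is less than $cn^2+3(n-1)$.

\medskip\noindent
\emph{Case 2: the coefficient is negative.}
We may drop the term containing $\eps$ from \eqref{eq:SU}. Set
\[
 \alpha=7v-2u,\qquad\beta=6w-u,\qquad\gamma=12w-7v=2\beta-\alpha.
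\]
The ordering $u\ge v\ge w$ gives
\begin{equation}\label{eq:fifths}
 3v-2u\le\alpha/5,\qquad3w-2u\le\beta/5,\qquad3w-2v\le\gamma/5.
\end{equation}
Hence
\[
 S(U)\le\tfrac13u^2+u(v+w)-\tfrac34(v^2+w^2)
 +\tfrac1{300}(\alpha^2+\beta^2)+3u-\tfrac32.
\]
We claim that
\begin{equation}\label{eq:SV}
 S(V)\le\tfrac23v^2+vw-\tfrac34w^2+\tfrac1{300}\gamma^2+3v-\tfrac32.
\end{equation}
Put $\eps'=\min\{\sigma(V),\eta\}$. As before,
$M(V)\le(\frac13+\eps')v^2+3(v-1)$, and \eqref{eq:trivial} gives
$N(V,U)\le(\frac13-\frac12\eps')v^2$. If $w\ge v/6$, the bound
\eqref{eq:loss2} for $N(V,W)$ cancels the remaining $\frac12\eps'v^2$, and
\eqref{eq:SV} follows from \eqref{eq:fifths}. If $w<v/6$, then
$N(V,W)\le vw-\frac34w^2+\frac34$ by \eqref{eq:loss1}. Moreover
$|\gamma|>5v$, so $\frac12\eps'v^2\le\frac1{12}v^2\le\frac1{300}\gamma^2$.
This proves \eqref{eq:SV}.

Adding the trivial bound $S(W)\le w^2$, we arrive at
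\[
 M(A)\le Q+\tfrac1{300}(\alpha^2+\beta^2+\gamma^2)+3(n-1),
\]
where $Q=\frac13u^2-\frac1{12}v^2-\frac12w^2+uv+uw+vw$. Now
\[
 732(cn^2-Q)=38u^2+343v^2+648w^2-168(uv+uw+vw)
 =6\alpha^2+14\beta^2+\gamma^2.
\]
Since $\gamma=2\beta-\alpha$, the last expression equals
\[
 \tfrac52(\alpha^2+\beta^2+\gamma^2)+\tfrac12(2\alpha+3\beta)^2+\beta^2.
\]
As $\frac52>\frac{732}{300}$, we conclude that $M(A)\le cn^2+3(n-1)$.
\end{proof}

\end{document}
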